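\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dpl}{\delta_p^k}
\newcommand{\dm}{\delta_m^k}
\newcommand{\Dp}{\Delta_p^k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{StoMADS with retained directions: Clarke stationarity of all
accumulation points and polynomial complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
StoMADS is a mesh adaptive direct-search algorithm for minimizing a function
observed through a noisy blackbox. This work shows that if its random poll
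directions are kept after a success and redrawn after a failure, then with
probability one every accumulation point of the iterates is Clarke stationary,
for any locally Lipschitz objective bounded from below. No density or
compactness hypothesis is needed, and any sample size growing faster than
$\delta^{-2}$ suffices, $\delta$ being the frame size. The conclusion can fail
if directions are redrawn at every iteration, or if the sample size is
$O(\delta^{-2})$. A SEARCH step is then constructed with which an
$(r,\eps)$-Goldstein stationary point is reached after $(r\eps)^{-1}$ trial
points and $(r\eps)^{-3}$ noisy evaluations, up to logarithms and a polynomial
in the dimension $n$. The previous direct-search bound contained a factor
$\eps^{1-n}$. No algorithm with polynomial dependence on $n$ can improve the
exponents of $\eps$.

\medskip
\noindent{\bf Key words:} Blackbox optimization, Stochastic optimization, Mesh
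adaptive direct-search, Clarke stationarity, Complexity.

\section{Introduction}

In blackbox optimization, an objective can be evaluated but not inspected. This
work considers the stochastic problem
\begin{equation}\label{problem}
\min_{x\in\R^n} f(x)\quad\text{where}\quad f(x)=\E_\Theta[f_\Theta(x)],
\end{equation}
in which only realizations of $f_\Theta$ are available, and $f$ may be
nonsmooth and nonconvex.

Audet, Dzahini, Kokkolaras and Le Digabel~\cite{StoMADS} introduced StoMADS, a
stochastic version of MADS~\cite{MADS}, for this problem. They assume bounded
iterates and estimates with errors of order $\delta^2$, which costs
$\delta^{-4}$ samples per point. Their main result (Theorem~5 of the 2019
preprint, whose numbering is used here) states that the Clarke derivative at a
refined point is almost surely nonnegative along refining directions.
Stationarity then requires these directions to be dense. This is a hypothesis on
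the trajectory, and such hypotheses are standard in nonsmooth direct
search~\cite{survey}.

Rinaldi, Vicente and Zeffiro~\cite{RVZ} lowered the sample size to
$\delta^{-2q}$, $q\in(1,2]$, for noise with a moment of order $q/(q-1)$, while
keeping a density hypothesis. Sequential tests give further savings under
Gaussian noise~\cite{DRV}. Palmieri, Rinaldi and Shashaani~\cite{PRS} obtain
convergence to Clarke stationary points for an extrapolating method, with bounded
iterates and errors of order $\delta^q$. They also show that
$O(\eps^{1-n}\max\{r^{-q},\eps^{-q/(q-1)}\})$ trial points suffice in expectation
to reach an $(r,\eps)$-Goldstein stationary point. Huang and Zhang~\cite{HZ} show
that direct search with too few random directions need not converge. With exact
function values, stationarity of accumulation points is known for some other
random-direction methods~\cite{Riis,GH}.

Polynomial bounds are known for methods that estimate gradients. Kornowski and
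Shamir~\cite{KS} need $O(nr^{-1}\eps^{-3})$ evaluations when each $f_\Theta$ is
Lipschitz and can be evaluated at two points. Liu et al.~\cite{Liu} need
$O(n^2r^{-3}\eps^{-3})$ when only the variance of the values is bounded, and ask
for lower bounds in that model. Lower bounds for other oracles appear
in~\cite{Kornowski,XY}.

The present work makes two contributions. The first is Theorem~\ref{main}: with
the $2n$ poll directions and frame updates of~\cite{StoMADS}, a local or empty
SEARCH, and a simple rule for renewing the directions, \emph{every} accumulation
point is almost surely Clarke stationary. Errors of order $o(\delta)$ suffice.
Neither the rule nor this order can simply be dispensed with. The second is
Theorem~\ref{upper}, which replaces the factor $\eps^{1-n}$ of~\cite{PRS} by a
polynomial in $n$ and logarithms. The resulting bound has the exponents
of~\cite{Liu} in $r$ and $\eps$ and a worse power of $n$. However, it depends only
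logarithmically on the Lipschitz constant, and falls to $(r\eps)^{-1}$ without
noise. Theorem~\ref{lower} gives a lower bound with the same dependence on
$\eps$.

Section~\ref{sec2} describes the algorithm and the requirements on the estimates.
Section~\ref{sec3} contains the convergence analysis and Section~\ref{sec4} the
complexity analysis. A discussion of what remains open concludes the manuscript.

\section{The StoMADS algorithm and probabilistic estimates}\label{sec2}

This section presents the algorithm, states the accuracy asked of the estimates,
and shows how it is obtained. The norm $\|\cdot\|$ is Euclidean and $B(x,r)$ is a
closed ball. A point $x$ is \emph{Clarke stationary} if $f^\circ(x;d)\ge0$ for all
$d$, or equivalently if $0\in\partial f(x)$~\cite{Clarke}.

\subsection{The StoMADS algorithm}

The following definition generalizes the threshold $\gamma\eps_f\delta^2$
of~\cite{StoMADS}.

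\begin{definition}
A function $\rho:(0,\infty)\to(0,\infty)$ is a \emph{forcing function} if
$\rho(\delta)/\delta$ is nondecreasing and tends to $0$ as $\delta\searrow0$, and
$\rho(\delta)/\delta^2$ is nonincreasing.
\end{definition}

Thus $\rho$ is increasing, $\rho(\delta/2)\le\rho(\delta)/2$ and
$\rho(4\delta)\le16\rho(\delta)$.

At iteration $k$, the frame size $\dpl$ is a power of two. It determines a mesh
size $\dm\le\min\{\dpl,(\dpl)^2\}$, also a power of two; equality holds
in~\cite{StoMADS}. The mesh is $x^k+\dm\mathbb Z^n$. Given a unit vector $v^k$, let
$h_1,\dots,h_n$ be the columns of $I-2v^k(v^k)^\top$. As in~\cite{AH,StoMADS}, the
$2n$ \emph{poll steps} are
\begin{equation}\label{poll}
s=\pm\dm\,\mathrm{round}\Big(\frac{\dpl}{\dm}\frac{h_j}{\|h_j\|_\infty}\Big),
\qquad j=1,\dots,n .
\end{equation}
They satisfy $\|s\|_\infty=\dpl$. Estimates of $f(x^k)$ and $f(x^k+s)$ are denoted
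by $f_0^k$ and $f_s^k$. A step $s$ \emph{passes} if $f_s^k-f_0^k\le-\rho(\dpl)$.

\medskip
\noindent{\bf Algorithm 1: StoMADS with retained directions.}
\begin{itemize}
\item[{[0]}] {\bf Initialization.} Choose $x^0$, a forcing function $\rho$ and a
power of two $\delta_{\max}\ge1$. Set $\delta_p^0=1$ and draw $v^0$ uniformly on
the unit sphere. Repeat [1]--[3] for $k=0,1,\dots$
\item[{[1]}] {\bf Search.} Test finitely many mesh points of $B(x^k,4\dpl)$,
possibly none, and possibly chosen adaptively. If one passes, go to [3].
\item[{[2]}] {\bf Poll.} Test the steps~\eqref{poll} in any order, at least until
one passes or all have been tested.
\item[{[3]}] {\bf Update.} \emph{Success:} if a step passed, choose such a step
$s^k$ and set $x^{k+1}=x^k+s^k$, $\delta_p^{k+1}=\min\{4\dpl,\delta_{\max}\}$ and
$v^{k+1}=v^k$.

\emph{Failure:} otherwise set $x^{k+1}=x^k$. Set $\delta_p^{k+1}=\dpl/4$ if
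$f_s^k-f_0^k\ge\rho(\dpl)$ for all poll steps, and $\delta_p^{k+1}=\dpl/2$ if not.
Draw $v^{k+1}$ uniformly, independently of the past.
\end{itemize}

Compared with~\cite{StoMADS}, the SEARCH is required to be local, and the choice
of $v^k$, left open there, is specified. Reusing a successful direction is a
classical device, found in the dynamic search of~\cite{MADS}. Here it takes the
place of the density hypothesis.

\subsection{Probabilistic estimates}

The random iterate and frame size are denoted by $X^k$ and $\Dp$. Let $\F_k$ be
the $\sigma$-algebra of everything that precedes iteration $k$, including $v^k$.
The error on a step $s$ is
\[
e^k(s)=(f_s^k-f_0^k)-\big(f(x^k+s)-f(x^k)\big),
\]
with $e^k(s)=0$ if $s$ is not tested. Let $E^k=|e^k(s^k)|$ after a success and
$E^k=0$ after a failure.

\begin{assumption}\label{A1}
The function $f$ is locally Lipschitz and $\Delta_f:=f(x^0)-\inf f$ is finite.
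\end{assumption}

\begin{assumption}\label{A2}
(i) There are $a\in[0,1)$ and $0\le b<(1-a)/31$ such that, for all $k$,
\[
\E\big[(E^k-a\rho(\Dp))_+\mid\F_k\big]\le b\,\rho(\Dp).
\]
(ii) For every $c>0$ there is $\delta_c>0$ such that, for all $k$ and each poll
step $s$, $\Pb(|e^k(s)|>c\Dp\mid\F_k)\le c$ on the event $\{\Dp\le\delta_c\}$.
\end{assumption}

\begin{remark}
The hypotheses of~\cite[Theorem~1]{StoMADS}, read for every tested step and
conditionally on $\F_k$, imply Assumption~\ref{A2}. In the notation of that work,
$\rho(\delta)=\gamma\eps_f\delta^2$, and its Lemma~1 gives (i) with $a=2/\gamma$
and $b=2\kappa_F\sqrt{1-\beta}/(\gamma\eps_f)$. For $\tau=1/2$, its conditions on
$\nu$ and $\beta$ force $b\le(1-a)/80$. Its variance condition gives (ii) by the
Chebyshev inequality.
\end{remark}

\subsection{Computation of probabilistic estimates}\label{sampling}

Suppose that each call at $x$ returns a new independent value with mean $f(x)$
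and variance at most $\sigma^2$.

\begin{proposition}\label{samples}
Let the SEARCH be empty, and let each estimate be the mean of $p(\dpl)\ge1$ new
calls. If $\delta^2p(\delta)\to\infty$ as $\delta\searrow0$, then
Assumption~\ref{A2} holds for a suitable forcing function.
\end{proposition}

\begin{proof}
One may assume $\sigma>0$. Let $t$ range over the powers of two up to
$\delta_{\max}$, and set
\[
w(t)=\frac{64\sigma}{t}\sqrt{\frac{n}{p(t)}},\qquad
\rho(\delta)=\delta\,\sup_t w(t)\min\{1,\delta/t\}.
\]
The function $w$ is bounded and tends to $0$ at $0$. Hence
$\rho(\delta)/\delta\le\sup_{t\le\sqrt\delta}w(t)+\sqrt\delta\sup w\to0$. Both
monotonicity requirements are clear, and $\rho(t)\ge tw(t)$. Each of the $2n$
errors has second moment at most $2\sigma^2/p$, so
\[
\E\big[\max_s|e^k(s)|\mid\F_k\big]\le2\sigma\sqrt{n/p(\Dp)}\le\rho(\Dp)/32 .
\]
This gives (i) with $a=0$ and $b=1/32$, and (ii) by the Markov inequality.
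\end{proof}

For example, $p(\delta)$ may be of order $\delta^{-2}\log\log(1/\delta)$. If common
random numbers can be used and
$\mathrm{Var}(f_\Theta(x)-f_\Theta(y))\le\sigma^2\|x-y\|^2$, the same proof with
$w(t)=64\sigma n/\sqrt{p(t)}$ shows that any $p(\delta)\to\infty$ suffices.

\section{Convergence analysis}\label{sec3}

The frame size is first shown to vanish. It is then shown that it cannot vanish
if the iterates keep returning near a nonstationary point.

\subsection{Zero-order convergence}

The next result uses the merit-function argument of~\cite{CMS,StoMADS,RVZ}.

\begin{theorem}\label{zero}
Under Assumptions~\ref{A1} and~\ref{A2}(i),
\begin{equation}\label{sum}
\E\sum_{k\ge0}\rho(\Dp)\le\frac{\Delta_f+\rho(1)}{(1-a)/31-b}.
\end{equation}
Almost surely, $\Dp\to0$ and $f(X^k)$ converges.
\end{theorem}

\begin{proof}
Write $\rho_k=\rho(\Dp)$, $\lambda=2(1-a)/31$ and
$\Phi_k=f(X^k)-\inf f+\lambda\rho_k$. After a success, $f$ changes by at most
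$-\rho_k+E^k$ and $\rho_{k+1}\le16\rho_k$. After a failure, $f$ is unchanged and
$\rho_{k+1}\le\rho_k/2$. Since $1-a-15\lambda=\lambda/2$, in both cases
\[
\Phi_{k+1}-\Phi_k\le-\tfrac{1-a}{31}\rho_k+(E^k-a\rho_k)_+ .
\]
Therefore $\E[\Phi_{k+1}-\Phi_k\mid\F_k]\le-(\frac{1-a}{31}-b)\rho_k$, and
summation gives~\eqref{sum}. So $\rho_k\to0$ and $\Dp\to0$ almost surely. The
nonnegative supermartingale $\Phi_k$ converges, and hence so does $f(X^k)$.
\end{proof}

\subsection{Nonsmooth optimality conditions}

In the next two lemmas, Assumptions~\ref{A1} and~\ref{A2}(ii) hold, and $\bar x$
is a point that is not Clarke stationary.

\begin{lemma}\label{cone}
There are $r>0$ and a nonempty open subset $\mathcal V$ of the unit sphere with
the following property. For every $\zeta>0$ there is $\bar\delta>0$ such that
iteration $k$ fails with conditional probability at most $\zeta$ whenever
$X^k\in B(\bar x,2r)$, $\Dp\le\bar\delta$ and $v^k\in\mathcal V$.
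\end{lemma}

\begin{proof}
Choose a unit vector $d$ with $f^\circ(\bar x;d)<0$. Since $f$ is Lipschitz near
$\bar x$, there are $c,r>0$ such that
\[
f(x+tu)-f(x)\le-2ct\quad\text{for }x\in B(\bar x,2r),\ u\in B(d,2r),\ 0<t\le r .
\]
Replace $d$ by $d'=-d$ if $d$ is the first coordinate vector $e_1$, and let $d'=d$
otherwise. The column $h_1$ is continuous in $v$, and equals $d'$ at
$v=(e_1-d')/\|e_1-d'\|$. So $\mathcal V=\{v:\|h_1-d'\|<r\}$ is open and nonempty.

Let $v^k\in\mathcal V$ and $\delta=\dpl\le r/\sqrt n$. Rounding in~\eqref{poll}
moves a step by at most $\sqrt n\delta^2/2$. So one poll step has the form $s=tu$,
with $t=\delta/\|h_1\|_\infty\in[\delta,r]$ and $u\in B(d,2r)$. It decreases $f$ by
at least $2c\delta$. For small $\delta$, $\rho(\delta)\le c\delta$, and a failure
then implies $e^k(s)>c\delta$. Apply Assumption~\ref{A2}(ii) with the constant
$\min\{c,\zeta\}$.
\end{proof}

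The set $\mathcal V$ may be very unlikely. The next lemma shows that this does not
matter, because a vector of $\mathcal V$, once drawn, is kept for a long time.

\begin{lemma}\label{escape}
There are $r,\bar\delta>0$ such that, for all $k$, on the event
$\{X^k\in B(\bar x,r)\}$,
\[
\Pb\big(\Delta_p^j>\bar\delta\text{ for some }j\ge k\mid\F_k\big)\ge1/2 .
\]
\end{lemma}

\begin{proof}
Take $r$ and $\mathcal V$ from Lemma~\ref{cone}. Let $p_0>0$ be the uniform measure
of $\mathcal V$, $\mu=7/p_0$ and $\zeta=1/(2\mu+4)$. Take the corresponding
$\bar\delta$, reduced so that $\bar\delta\le1/4$ and
\begin{equation}\label{small}
4\bar\delta(1+\mu)(4+\sqrt n)\le r/2 .
\end{equation}
Let $I_j$ be the indicator of $\{v^j\in\mathcal V\}$, and define
\[
Y_j=\log_4\Delta_p^j+\mu I_j,\qquad Z_j=\Delta_p^j(1+\mu I_j).
\]
It is claimed that, whenever $X^j\in B(\bar x,2r)$ and $\Delta_p^j\le\bar\delta$,
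\begin{equation}\label{drift}
\E[Y_{j+1}-Y_j\mid\F_j]\ge1/2,\qquad \E[Z_{j+1}\mid\F_j]\ge2Z_j .
\end{equation}
A success increases $Y_j$ by $1$ and multiplies $Z_j$ by $4$. Two cases are
distinguished.

\emph{Case 1 ($I_j=0$).} After a failure, the frame is divided by at most $4$, and
$I_{j+1}=1$ with probability $p_0$ independently of the past. Given a failure,
$Y_j$ therefore increases on average by at least $-1+\mu p_0=6$, and $Z_{j+1}$ has
mean at least $(1+\mu p_0)Z_j/4=2Z_j$.

\emph{Case 2 ($I_j=1$).} A failure has probability at most $\zeta\le1/2$ and
decreases $Y_j$ by at most $1+\mu$. So $Y_j$ increases on average by at least
$1-\zeta(2+\mu)=1/2$, and $Z_{j+1}$ has mean at least $4(1-\zeta)Z_j\ge2Z_j$.

This proves~\eqref{drift}. Now let $X^k\in B(\bar x,r)$. One may assume
$\Dp\le\bar\delta$. Let $\nu$ be the first $j\ge k$ with $X^j\notin B(\bar x,2r)$
or $\Delta_p^j>\bar\delta$. For $k\le j\le\nu$ one has
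$\Delta_p^j\le4\bar\delta\le1$, so $Y_j\le\mu$ and $Z_j\le4\bar\delta(1+\mu)$.
Summing~\eqref{drift} up to $\min\{\nu,m\}$ and letting $m\to\infty$ gives
\[
\E[\nu-k\mid\F_k]\le2(\mu-Y_k)<\infty,\qquad
\E\Big[\sum_{k\le j<\nu}\Delta_p^j\ \Big|\ \F_k\Big]\le4\bar\delta(1+\mu).
\]
Each step has length at most $(4+\sqrt n)\Delta_p^j$. By~\eqref{small} and the
Markov inequality, $\|X^\nu-X^k\|>r$ has conditional probability at most $1/2$.
Outside that event, $X^\nu\in B(\bar x,2r)$, and hence $\Delta_p^\nu>\bar\delta$.
\end{proof}

\begin{theorem}[Convergence of StoMADS]\label{main}
Let Assumptions~\ref{A1} and~\ref{A2} hold. With probability one, every
accumulation point $\hat x$ of the iterates of Algorithm~1 satisfies
\[
f^\circ(\hat x;d)\ge0\quad\text{for all }d\in\R^n .
\]
If $f$ is coercive, the distance from $X^k$ to the set of Clarke stationary points
tends to zero almost surely.
\end{theorem}

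\begin{proof}
Fix a nonstationary point $\bar x$, with $r$ and $\bar\delta$ as in
Lemma~\ref{escape}. Let $H_m$ be the event that $\Delta_p^j>\bar\delta$ for some
$j\ge m$. For $k\ge m$, $H_k\subseteq H_m$, so $\Pb(H_m\mid\F_k)\ge1/2$ whenever
$X^k\in B(\bar x,r)$. By L\'evy's zero--one law~\cite{Durrett}, $\Pb(H_m\mid\F_k)$
tends almost surely to the indicator of $H_m$. Thus, up to a null set, if
$B(\bar x,r)$ is visited infinitely often then every $H_m$ occurs. This
contradicts $\Dp\to0$. By Theorem~\ref{zero}, $B(\bar x,r)$ is therefore almost
surely visited finitely often.

The interiors of these balls cover the set of nonstationary points, and countably
many of them suffice. This proves the first claim. If $f$ is coercive, the
convergence of $f(X^k)$ bounds the iterates, and the second claim follows.
\end{proof}

\subsection{Sharpness of the hypotheses}

The next result shows that a dense sequence of poll directions is not enough. It
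is in the spirit of~\cite{HZ}, but concerns a full poll of $2n$ directions.

\begin{proposition}\label{fresh}
Let $n=2$, let the SEARCH be empty and the estimates exact, and draw a new
independent uniform $v^k$ at \emph{every} iteration. For every forcing function
and every $\zeta\in(0,1)$, there is a coercive convex piecewise linear $f$ for
which the iterates converge to a nonstationary point with probability at least
$1-\zeta$.
\end{proposition}

\begin{proof}
Let $l(x)=x_1-x_2$. Each of the four vectors $h=\pm h_j$ is uniform on the circle,
so $l(h/\|h\|_\infty)$ has no atom. Choose $\beta\in(0,1/16]$ so that it falls in
any interval of length $4\beta$ with probability at most $1/240$. Take $x^0=0$ and
\[
f(x)=|l(x)|+\alpha|x_1+x_2-1|,\qquad
0<2\alpha<\min\{\beta,\rho(\zeta\beta)/(\zeta\beta)\}.
\]
The only stationary point is $(1/2,1/2)$. A poll step changes the second term by
at most $2\alpha\dpl$. Hence all iterations fail before the first index $k_1$ with
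$\delta_p^{k_1}<\zeta\beta$.

Consider an iteration at $x$ with frame size $\delta\le\beta$, conditionally on
what precedes the draw of $v^k$. Call it exceptional if some poll step satisfies
$\big||l(x+s)|-|l(x)|\big|\le\beta\delta$. In that case $l(s)/\delta$ is within
$\beta$ of $0$ or of $-2l(x)/\delta$. Rounding changes $l(s)/\delta$ by at most
$\delta\le\beta$, so the iteration is exceptional with probability at most
$8/240=1/30$.

A success decreases $f$, so it increases $|l|$ by less than $\beta\delta$. If it is
not exceptional, it must then decrease $|l|$ by more than $\beta\delta$.
Consequently, $W_k=\Dp+4|l(X^k)|/\beta$ increases by at most $7\delta$ at an
exceptional iteration, and decreases by at least $\delta/2$ at any other. Its mean
change is at most $(7/30-29/60)\delta=-\delta/4$.

Thus $W_k+\frac14\sum_{k_1\le j<k}\Delta_p^j$, stopped on reaching $\beta$, is a
nonnegative supermartingale that starts below $\zeta\beta$. With probability at
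least $1-\zeta$ it never reaches $\beta$. Then $\sum_{j\ge k_1}\Delta_p^j\le1/4$,
and the iterates converge to a point with $\|x\|_\infty\le1/4$.
\end{proof}

In this example the hypotheses of~\cite{StoMADS} hold, and every direction is
almost surely refining in the sense of its Definition~6. Theorem~5 of that
preprint is therefore false as stated when the choice of $v^k$ is unrestricted.
The example does not concern the OrthoMADS directions~\cite{Ortho} used in its
experiments.

The growth condition in Proposition~\ref{samples} cannot be relaxed to
$O(\delta^{-2})$.

\begin{proposition}\label{few}
Let $n=1$, let the SEARCH be empty, and let the noise be $\mathcal N(0,\sigma^2)$
with $\sigma>0$. Suppose that each estimate is a mean of $p(\delta)$ new calls,
with $p(\delta)\le C\delta^{-2}$ for $\delta\le1$. For every forcing function, and
$f(x)=\alpha|x|$ with $\alpha>0$ small, the iterates of Algorithm~1 almost surely
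do not converge.
\end{proposition}

\begin{proof}
Let $N_0,N_1,N_2$ be the standardized errors at $x$ and $x\pm\delta$. For
$\delta\le1$, the iteration succeeds if
$\min\{N_1,N_2\}-N_0\le-(\alpha+\rho(\delta)/\delta)\sqrt C/\sigma$. The probability
of this event tends to $2/3$ as $\alpha,\delta\to0$. So it is at least $3/5$ for
small $\alpha$ and all $\delta$ below some $\bar\delta\le1/4$. In that range,
$\log_4\Dp$ has bounded increments and drift at least $1/5$. Hence
$\Dp>\bar\delta$ infinitely often, almost surely. Only successes enlarge the frame,
so infinitely many steps are longer than $\bar\delta/4$.
\end{proof}

\section{Complexity analysis}\label{sec4}

In this section, $f$ is $L$-Lipschitz and bounded from below, the noise is as in
Section~\ref{sampling}, and $L$ and $\sigma$ are known.
Following~\cite{Goldstein}, let
$\partial_rf(x)=\mathrm{conv}\bigcup_{y\in B(x,r)}\partial f(y)$. The point $x$ is
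\emph{$(r,\eps)$-stationary} if this compact set contains a vector of norm at most
$\eps$.

\subsection{A SEARCH step with polynomially many points}

If $x$ is not $(r,\eps)$-stationary, some direction is a descent direction
throughout $B(x,r)$. The SEARCH below maintains an ellipsoid containing it, and
shrinks the ellipsoid until a trial point passes. Cutting planes were used for
Goldstein stationarity by Davis et al.~\cite{Davis}, with exact gradients. The idea
of deriving cuts from local averages of function values is due to Lee and
Valiant~\cite{LV}, for star-convex functions. What makes it applicable here is
the function $\Psi$ in the proof of Lemma~\ref{search}, which averages over all
step lengths. The following lemma is a standard shallow cut~\cite{GLS}.

\begin{lemma}\label{cut}
Let $e$ be a unit vector and $\lambda=1/(3n)$. The set
$\{z\in B(0,1):\ip ez\le\frac1{2n}\}$ lies in the ellipsoid
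\[
\mathcal E(e)=\big\{z:\|z\|^2+\lambda(\ip ez+1)(\ip ez-\tfrac1{2n})\le1\big\},
\]
whose volume is at most $\exp(-\frac1{24n})$ times that of $B(0,1)$.
\end{lemma}

\begin{proof}
The inclusion is clear. Completing the square shows that the squared volume ratio
is at most $(1+\frac\lambda{2n}+\frac{\lambda^2}4)^n/(1+\lambda)\le
\exp(-\frac\lambda2+\frac{3n\lambda^2}4)=\exp(-\frac1{12n})$.
\end{proof}

Fix $\zeta\in(0,4^{-6}]$. At iteration $k$, write $x=x^k$, $\delta=\dpl$,
$\rho=\rho(\delta)$, and set
\begin{gather*}
\Lambda=\max\{2,L\delta/\rho\},\qquad M=\lceil\ln(96\Lambda)\rceil,\qquad R=24n^2M,\\
\theta=\frac1{8Mn^{3/2}},\qquad \Gamma=\frac{nM}\theta,\qquad \eta=\frac1{16\Gamma}.
\end{gather*}
Let $\ell$ be the least positive integer with $R(10nM\ell+3)e^{-\ell}\le\zeta/2$, so
that $\ell=O(\ln(nM/\zeta))$. The mesh size is chosen so that also
$\dm\le\eta\delta/(\Lambda\sqrt n)$. Define
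\[
\varphi(y)=\frac{f(x+\delta y)-f(x)}\rho,\qquad
G(t,u)=\min\{1,(\varphi(tu)+3t)_+\}.
\]
The function $\varphi$ is $\Lambda$-Lipschitz. Let
$\hat\varphi(y)=(f_s^k-f_0^k)/\rho$, where $x+s$ is a mesh point nearest to
$x+\delta y$, and define $\hat G$ from $\hat\varphi$ in the same way. Below, $\xi$
is uniform on the unit sphere, $\xi'$ is uniform in the unit ball, and $-\ln t$ is
uniform on $[0,M]$. All draws are independent.

\medskip
\noindent{\bf Algorithm 2: SEARCH.} The current ellipsoid is the image of $B(0,1)$
under an invertible affine map $u(z)=c+Az$, initially the identity. Perform $R$
rounds as follows.
\begin{itemize}
\item[{[a]}] If $\|u(m)\|>1$ for some $m\in B(0,\frac1{2n})$, set
$\hat g=A^\top u(m)$ and go to [e].
\item[{[b]}] Draw $10nM\ell$ points $m$ uniformly in $B(0,\frac1{2n})$. For each, let
$\hat\kappa(m)$ be the mean of $(48nM)^2\ell$ copies of
$nM[\hat G(t,u(m+\theta\xi))-\hat G(t,u(m+\theta\xi'))]$. Keep the $m$ with least
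$\hat\kappa(m)$.
\item[{[c]}] Evaluate $\hat\varphi(u(m+\theta\xi'))$ for $16\ell$ draws of $\xi'$.
\item[{[d]}] Let $\hat g$ be the mean of $\lceil(48\Gamma)^2\ell\rceil$ copies of
$\Gamma\,\hat G(t,u(m+\theta\xi))\,\xi$.
\item[{[e]}] If $\hat g\ne0$, replace the ellipsoid by
$u(\mathcal E(\hat g/\|\hat g\|))$.
\end{itemize}

The SEARCH succeeds if any evaluated point passes. When the test in [a] is
negative, $\|c\|\le1$ and $\|A\|\le2n$, so
\begin{equation}\label{three}
\|u(z)\|\le3\quad\text{for }\|z\|\le1/n .
\end{equation}
All trial points therefore lie in $B(x,4\delta)$. With the incumbent and the POLL,
an iteration involves at most $N=O(n^7M^5\ell^2)$ points.

The estimates are medians of means~\cite{NY}. Let $\eta_0=\eta\rho/4$, and let $J$
be the least odd integer with $N2^{-J}\le\zeta/2$. Each estimate is the median of
$J$ means of $\max\{1,\lceil16\sigma^2/\eta_0^2\rceil\}$ new calls. For $y\ge1$, one
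mean errs by more than $y\eta_0$ with probability at most $(4y)^{-2}$. The median
does so with probability at most $2^J(4y)^{-J}$. Hence
\begin{equation}\label{mom}
\Pb(\text{some estimate of iteration $k$ errs by more than }y\eta_0\mid\F_k)
\le\zeta/(2y^2).
\end{equation}
Integration gives $\E[\max_s|e^k(s)|\mid\F_k]\le4\eta_0\le\rho/32$. So
Assumption~\ref{A2} holds with $a=0$ and $b=1/32$, and Theorem~\ref{main} applies.

\begin{lemma}\label{search}
If $x$ is not $(r,\eps)$-stationary, $3\delta\le r$ and $\rho\le\eps\delta/8$, then
Algorithm~2 succeeds with conditional probability at least $1-\zeta$.
\end{lemma}

\begin{proof}
\emph{Step 1: a ball of descent directions.} By separation, there is a unit vector
$d$ whose inner product with every element of $\partial_rf(x)$ is at most $-\eps$.
Let $\mathcal W=B(d/2,1/\Lambda)\subseteq B(0,1)$. For $w\in\mathcal W$, the mean
value theorem~\cite[Theorem~2.3.7]{Clarke} bounds the slope of $\varphi$ along $w$
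in $B(0,3)$ by $-\eps\delta/(2\rho)+1\le-3$. For $u\in B(0,3)$ and
$t,\lambda\in(0,1)$, this gives
\[
G(t,(1-\lambda)u+\lambda w)\le G((1-\lambda)t,u).
\]
Let $t_0=e^{-M}$ and define the Lipschitz function
\[
\Psi(u)=\int_{t_0}^1G(t,u)\frac{dt}t=M\,\E\,G(t,u)\in[0,M].
\]
The previous inequality yields
$\Psi(u+\lambda(w-u))\le\int_{(1-\lambda)t_0}^{1-\lambda}G(t,u)\,dt/t$. Moreover,
$G(t_0,u)\le(3\Lambda+3)t_0\le1/16$. Differentiating at $\lambda=0$ shows that, for
almost every $u\in B(0,3)$,
\begin{equation}\label{key}
\ip{\nabla\Psi(u)}{u-w}\ge G(1,u)-1/16 .
\end{equation}

\emph{Step 2: averaging.} Consider a round that reaches [b]. Let
$\tilde\Psi(z)=\Psi(u(z))$ and
\[
g(m)=\frac n\theta\,\E\big[\tilde\Psi(m+\theta\xi)\,\xi\big],\qquad
\kappa(m)=n\,\E\big[\tilde\Psi(m+\theta\xi)-\tilde\Psi(m+\theta\xi')\big].
\]
These are the expectations of the terms in [d] and [b], with $G$ in place of
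$\hat G$. Write $w=u(z_w)$. The left side of~\eqref{key} at $u(z)$ equals
$\ip{\nabla\tilde\Psi(z)}{z-z_w}$. Average it over $z\in B(m,\theta)$,
using~\eqref{three} and the divergence theorem for the field
$\tilde\Psi(z)(z-z_w)$. This gives
\begin{equation}\label{avg}
\ip{g(m)}{m-z_w}+\kappa(m)\ge\E\,G(1,u(m+\theta\xi'))-1/16 .
\end{equation}

\emph{Step 3: $\kappa$ is often small.} Let $m$ be uniform in $B(0,\frac1{2n})$ and
$\bar\Psi(z)=\E\tilde\Psi(z+m)$. By the divergence theorem, the derivative of
$\bar\Psi$ along a unit vector $e$ is
$2n^2\E[\tilde\Psi(z+\frac\xi{2n})\ip e\xi]$. Since
$\E\ip e\xi_+\le1/(2\sqrt n)$, the function $\bar\Psi$ is $Mn^{3/2}$-Lipschitz.
Coupling $\xi=\xi'/\|\xi'\|$, with $\E(1-\|\xi'\|)=1/(n+1)$, gives
$\E\kappa(m)\le Mn^{3/2}\theta=1/8$. As $\kappa\ge-nM$, it follows that
\[
\Pb(\kappa(m)\le1/4)\ge\frac{1/8}{nM+1/4}\ge\frac1{10nM}.
\]

\emph{Step 4: unlikely events.} By the bounded differences inequality, a mean of
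$j$ i.i.d.\ vectors of norm at most $\gamma$ is within $3\gamma\sqrt{\ell/j}$ of its
expectation, except with probability $e^{-\ell}$. Thus each of the following
$10nM\ell+3$ events of a round has conditional probability at most $e^{-\ell}$:
\begin{itemize}
\item no point drawn in [b] has $\kappa(m)\le1/4$;
\item a given mean in [b] or [d], computed with $G$, is farther than $1/16$ from
its expectation;
\item the kept $m$ satisfies $\Pb(\varphi(u(m+\theta\xi'))<-2)>1/16$, yet no draw
in [c] has $\varphi<-2$.
\end{itemize}
By the choice of $\ell$ and by~\eqref{mom}, with probability at least $1-\zeta$,
none of these occurs in any round and all estimates err by at most $\eta_0$. Assume
this from now on. Rounding to the mesh changes $\varphi$ by at most $\eta/2$, so
$|\hat\varphi-\varphi|\le\eta$ at every evaluation. Hence
$|\hat\kappa-\kappa|\le1/8$ and $\|\hat g-g(m)\|\le1/8$, and the kept $m$ has
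$\kappa(m)\le1/2$.

\emph{Step 5: conclusion.} Suppose that no point passes. It is shown by induction
that every round makes a cut and that the ellipsoid always contains $\mathcal W$.
Let $w\in\mathcal W$, so that $\|z_w\|\le1$.

In case [a], $\hat g\neq0$ and $\ip{\hat g}{z_w-m}=\ip{u(m)}{w-u(m)}<0$. Otherwise,
no draw in [c] has $\varphi<-2$, because it would pass. Since $G(1,u)=1$ when
$\varphi(u)\ge-2$, the right side of~\eqref{avg} is at least $7/8$. So
$\ip{g(m)}{m-z_w}\ge3/8$, and $\|m-z_w\|\le3/2$ gives $\ip{\hat g}{m-z_w}\ge3/16$.
In both cases $\hat g\ne0$ and $\ip{\hat g}{z_w}\le\|\hat g\|/(2n)$. By
Lemma~\ref{cut}, the next ellipsoid contains $w$.

After $R$ cuts, the volume of the ellipsoid is at most $e^{-nM}<\Lambda^{-n}$ times
that of $B(0,1)$. It cannot contain $\mathcal W$, which is a contradiction.
\end{proof}

\subsection{Expected number of evaluations}

Choose $\delta_*\in(0,1/4]$ with $3\delta_*\le r$ and
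$\rho(\delta_*)\le\eps\delta_*/8$. Let $\Lambda_*$ be the value of $\Lambda$ at
$\delta_*$, and $K=(\Delta_f+\rho(1))/\rho(\delta_*)$. The notation $\tilde O$ hides
universal constants and fixed powers of $\ln(n\Lambda_*/\zeta)$.

\begin{theorem}\label{upper}
Run Algorithm~1 with the SEARCH, mesh and estimates just described. Let $T$ be the
first index at which $X^k$ is $(r,\eps)$-stationary. Before $T$, the expected
numbers of iterations, trial points and blackbox calls are respectively
\[
O(K),\qquad\tilde O(n^7K),\qquad
\tilde O\Big(n^7K\Big(1+\frac{n^5\sigma^2}{\rho(\delta_*)^2}\Big)\Big).
\]
The same bounds hold if the algorithm is stopped at the first failure with
$\Dp\le\delta_*$. The point it then returns is $(r,\eps)$-stationary with
probability at least $1-O(\zeta K)$.
\end{theorem}

\begin{proof}
An iteration with frame size at least $\delta_*$ uses $\tilde O(n^7)$ points and
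$\tilde O(1+n^5\sigma^2/\rho(\delta_*)^2)$ calls per point. At frame size
$\delta_*/y$ with $y>1$, one has $\Lambda\le y\Lambda_*$ and
$\rho\ge\rho(\delta_*)/y^2$. The bounds on points and on total calls are then
multiplied by $O(y^5)$. It is therefore enough to show that the sum of
$\max\{1,W_k\}$ over the iterations considered has expectation $O(K)$, where
$W_k=(\delta_*/\Dp)^5$.

By~\eqref{sum}, the expected total number of iterations with $\Dp>\delta_*/4$ is
$O(K)$. If $k<T$ and $\Dp\le\delta_*$, Lemma~\ref{search} gives
\[
\E[W_{k+1}\mid\F_k]\le(4^{-5}+4^5\zeta)W_k\le W_k/2 .
\]
If $\Dp>\delta_*$, then $W_{k+1}\le4^5$. Summing the increments of the nonnegative
sequence $W_k$ up to $T$ yields
\[
\tfrac12\,\E\sum_{k<T,\ \Dp\le\delta_*}W_k\le W_0+4^5\,\E\,\#\{k:\Dp>\delta_*\}=O(K).
\]
This proves the first statement.

In the stopped algorithm, every iteration has $\Dp>\delta_*/4$, so $W_k\le4^5$ and
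there are $O(K)$ iterations in expectation. By Lemma~\ref{search}, each of them
returns a point that is not $(r,\eps)$-stationary with conditional probability at
most $\zeta$.
\end{proof}

For $\rho(\delta)=\delta^q$ with $q\in(1,2]$ and fixed $f$, one obtains
$K=O(\max\{r^{-q},\eps^{-q/(q-1)}\})$ as $r,\eps\to0$. This is the bound
of~\cite{PRS} with $\eps^{1-n}$ replaced by $\tilde O(n^7)$. Tuning $\rho$ does
better.

\begin{corollary}\label{tuned}
Given $r$ and $\eps$, the expected numbers of trial points and of blackbox calls in
Theorem~\ref{upper} can be made
\[
\tilde O\Big(n^7\Big(1+\frac{\Delta_f}{r\eps}\Big)\Big)\quad\text{and}\quad
\tilde O\Big(n^7\Big(1+\frac{\Delta_f}{r\eps}\Big)
\Big(1+\frac{n^5\sigma^2}{r^2\eps^2}\Big)\Big),
\]
with $\Lambda_*=\max\{2,8L/\eps\}$.
\end{corollary}

\begin{proof}
Rescale the variables so that $r=3/4$, which preserves $r\eps$ and $L/\eps$. Take
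$\rho(\delta)=\eps\delta^2/2$ and $\delta_*=1/4$. Then $\rho(\delta_*)=r\eps/24$ and
$K=16+24\Delta_f/(r\eps)$.
\end{proof}

\subsection{A lower bound}

The next result applies to all randomized algorithms that query function values.
It follows the general scheme of hidden chains~\cite{Carmon}, but the dimension
needs to be only logarithmic in the length of the chain.

\begin{theorem}\label{lower}
There are universal constants $c,C>0$ with the following property. Let
$L,D,r,\eps>0$ and $\sigma\ge0$ satisfy $\min\{D,Lr\}\ge Cr\eps$. Set
\[
Q_*=\frac{\min\{D,Lr\}}{r\eps}\Big(1+\frac{\sigma^2}{r^2\eps^2}\Big),
\]
and let $n\ge C\ln Q_*$. Consider any algorithm making at most $cQ_*$ calls, with
independent $\mathcal N(0,\sigma^2)$ noise. There is an $L$-Lipschitz $f$ with
$f(0)-\inf f\le D$ for which its output is $(r,\eps)$-stationary with probability
at most $1/4$.
\end{theorem}

\begin{proof}
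The notation is local to this proof. The function is a chain of convex rooms. The
floor of each room slopes gently toward the hidden door of the next.

\emph{Step 1: construction.} Write $z=(t,y)\in\R\times\R^{n-1}$. Let $A=10^4$,
$N=\lfloor\min\{D,Lr\}/(40A^2r\eps)\rfloor$ and $\Lambda=10AN$. Draw
$a_0,\dots,a_N$ independently and uniformly in $\{\pm1/\sqrt{n-1}\}^{n-1}$. Set
$c_0=b_{-1}=0$ and, for $0\le j\le N$,
\[
c_{j+1}=c_j+4000(1,a_j),\quad b_j=c_j+100(1,a_j),\quad
C_j=\mathrm{conv}\big(B(c_j,1000)\cup\{b_{j-1}\}\big).
\]
Let $d_j$ be the distance to $C_j$, and $U_j=\{d_j\le12\}$. Define the convex
functions
\begin{align*}
F_j(z)&=-5Aj+\|z-b_j\|+A(d_j(z)-1)_++\Lambda(d_j(z)-4)_+,\\
F_\infty(z)&=5\Lambda+\max\{|t|,\|y\|/2\},
\end{align*}
and let $F=\min\{F_\infty,F_0,\dots,F_N\}$. A piece is \emph{active} where it equals
$F$. The function $F$ is $2\Lambda$-Lipschitz and $F(0)-\inf F\le\Lambda$. So
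$f(x)=2Ar\eps F(x/r)$ belongs to the required class. The following facts are used.
\begin{itemize}
\item[(a)] $U_j$ has diameter less than $7000$, and $b_{j-1},b_j\in C_j$. Comparing
$t$-coordinates shows that $U_i\cap U_j=\emptyset$ for $|i-j|\ge2$. The piece
$F_\infty$ is not active on any $C_j$.
\item[(b)] If $d_j(z)\ge10$, then $F_j(z)>F_\infty(z)$, even without the term
$\|z-b_j\|$. Indeed, $\|z\|\le d_j(z)+AN$, so the difference is at least
$\Lambda(d_j-9)-d_j-6AN>0$.
\item[(c)] If $j<N$ and $d_{j+1}(z)\le4$, then $F_{j+1}(z)<-5Aj$, so $F_j$ is not
active at $z$.
\item[(d)] Each $z\in U_{j+1}$ satisfies $\|z-c_j-s(1,a_j)\|\le s/2$ for some
$s\in[100,4000]$. Indeed, $U_{j+1}$ is the union over $\lambda\in[0,1]$ of balls
with such centers, $s=100+3900\lambda$, and radii $1000\lambda+12$.
\end{itemize}
By (d), points of $U_{j+1}$ satisfy $t(z)-t(c_j)\ge\|z-c_j\|/4$, and $y(z)-y(c_j)$
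makes an angle of at most $30^\circ$ with $a_j$. The Hoeffding inequality then
gives, for any fixed $z$,
\begin{equation}\label{hidden}
\Pb(z\in U_{j+1}\mid a_0,\dots,a_{j-1})\le e^{-3(n-1)/8}.
\end{equation}

\emph{Step 2: if $x\notin U_N$, all elements of $\partial_1F(x)$ have norm at least
$1/A$.} Let $I$ be the set of finite indices active somewhere in $B(x,1)$. By (b),
$B(x,1)\subseteq U_j$ for $j\in I$. So $N\notin I$, and $I$ contains at most two
indices, which are consecutive. By~\cite[Proposition~2.3.12]{Clarke},
$\partial F(z)$ lies in the convex hull of the subgradients of the pieces active at
$z$. If $g$ is a subgradient of a piece $P$ at $z\in B(x,1)$, then for any point
$b$, convexity gives
\begin{equation}\label{target}
\ip g{b-x}\le\max_{B(b,1)}P-P(z).
\end{equation}

If $I$ is empty, then $\|x\|>1000$. With $b=0$, the right side of~\eqref{target} is
at most $1-(\|x\|-1)/3\le-\|x\|/4$, which suffices. Otherwise it is enough to find
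$b$ with $\|b-x\|\le A$ making that side at most $-1$ for every $z\in B(x,1)$ and
every $P$ active at $z$. There are two cases.

Suppose that $F_\infty$ is nowhere active in $B(x,1)$. Take $j=\min I$ and $b=b_j$.
On $B(b,1)$, $F_j\le-5Aj+1$ and $F_{j+1}\le-5A(j+1)+7000$. Where $F_j$ is active,
(c) gives $d_{j+1}>4$, so $\|z-b_j\|>4$ and $F_j>-5Aj+4$. It follows also that
$d_{j+1}>2$ on all of $B(x,1)$, so $F_{j+1}>-5A(j+1)+A$ there.

Suppose that $F_\infty$ is active somewhere in $B(x,1)$. Then
$F\ge5\Lambda-4\Lambda=\Lambda$ on that ball. Take $j=\max I$ and $b=b_{j-1}$. The
pieces indexed by $I$ are at most $7000$ on $B(b,1)$, which settles them. Let
$F_\infty$ be active at $z$. If $j=0$, then $\|z\|>1000$, so
$F_\infty(z)\ge5\Lambda+400$, while $F_\infty\le5\Lambda+1$ on $B(0,1)$. If $j\ge1$,
then $z\in U_j$ and $\|z-c_{j-1}\|>1000$, so
$F_\infty(z)\ge5\Lambda+t(c_{j-1})+250$ by (d). On the other hand,
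$F_\infty\le5\Lambda+t(c_{j-1})+101$ on $B(b,1)$.

Consequently, every $(r,\eps)$-stationary point of $f$ lies in $rU_N$.

\emph{Step 3: each room is costly.} Work with $F$, for which the noise level is
$\sigma'=\sigma/(2Ar\eps)$. Let $q=1+\lfloor\sigma'^2/(64A^2)\rfloor$. Count the
output as the last of $Q$ queries. For small $c$ and large $C$, one has $Q\le Nq/2$
and $QNe^{-3(n-1)/8}\le1/16$. Let $\tau_j$ be the index of the first query in
$\bigcup_{i\ge j}U_i$, or $\infty$ if there is none. For $0\le j<N$, let $S_j$ be the
event that $\tau_{j+1}\le Q$ and no query of index at most $\tau_{j+1}-q$ lies in
$U_j$.

Let $H=\min\{F_\infty,F_0,\dots,F_j\}$, and let $H_0$ be obtained from $H$ by
deleting the term $\|z-b_j\|$ in $F_j$. By (b), $F=H$ outside $\bigcup_{i>j}U_i$.
So $S_j$ has the same probability whether the blackbox uses $F$ or $H$. Again by
(b), $H=H_0$ outside $U_j$, and $|H-H_0|\le A$ everywhere.

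Let $\tau$ be the index of the first query in $U_j$. The event $S_j$ is determined
by the vectors $a_i$ and the queries of index at most $\min\{Q,\tau+q-1\}$. These
queries depend on at most $q-1$ answers whose laws differ under $H$ and $H_0$. The
Kullback--Leibler divergence between the two experiments is thus at most
$(q-1)A^2/(2\sigma'^2)\le1/128$, and is zero if $\sigma=0$. By the Pinsker
inequality, their total variation distance is at most $1/16$.

The function $H_0$ depends only on $a_0,\dots,a_{j-1}$. Under $H_0$,
\eqref{hidden} and a union bound therefore give $\Pb(S_j)\le1/16$. Hence
$\Pb(S_j)\le1/8$ under $F$.

If $\tau_N\le Q\le Nq/2$, then $\tau_{j+1}-\tau_j<q$ for at least $N/2$ indices $j$,
and $S_j$ occurs for each of them. By the Markov inequality,
$\Pb(\tau_N\le Q)\le1/4$. This holds on average over the $a_j$, and hence for some
choice of them.
\end{proof}

\section*{Discussion}

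Keeping the poll directions after a success makes every accumulation point of
StoMADS Clarke stationary, without any hypothesis on the trajectory. For this
algorithm with sample means, the threshold for the sample size is $\delta^{-2}$:
any faster growth suffices, and no constant multiple does.

Corollary~\ref{tuned} and Theorem~\ref{lower} determine the number of blackbox
calls, up to logarithms and a polynomial in $n$, when the initial gap is $O(Lr)$
and the dimension is at least logarithmic. For any fixed $r$, $L$ and initial gap,
they show that the rates $\eps^{-3}$ with noise and $\eps^{-1}$ without noise are
optimal among bounds polynomial in $n$.

Two questions are not settled here. When the initial gap is much larger than $Lr$,
the bounds differ by a further factor $\Delta_f/(Lr)$. The powers of $n$ in
Algorithm~2 are large and have not been optimized, so that this SEARCH is a
theoretical construction, and no computational results are claimed for it.
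Theorem~\ref{main} does not depend on it.

\end{document}
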